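\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\title{Energy Extraction from a General Ergoregion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Proof}{\noindent{\em Proof. }}
\newcommand{\QED}{\ \hfill \rule{2mm}{2.25mm} \par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\scri}{\mathcal{I}^+}
\newcommand{\Eout}{E_{\mathrm{out}}}
\newcommand{\hg}{\hat{g}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\maketitle

\begin{abstract}
The scalar wave equation is studied on a stationary, asymptotically flat spacetime.
We prove that if the ergosurface has one regular timelike point, then there are
compactly supported initial data, located arbitrarily far away, which radiate more
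energy to null infinity than they carry initially. No axisymmetry, separation of
variables, horizon or decay estimate is needed. Without an ergoregion no such data exist.
For the Kerr geometry, including the extreme case, we determine the exact time at
which a net gain becomes possible. The main tools are unique continuation from null
infinity and a boundary layer at the ergosurface.
\end{abstract}

\section{Introduction and Statement of Results}

In the ergoregion of a stationary spacetime the Killing energy is indefinite.
Penrose~\cite{Penrose} observed that a particle which decays there can return more
energy to infinity than it brought in. The corresponding amplification of waves,
called {\em superradiance}, was predicted by Zel'dovich~\cite{Z} and computed for the
modes of the Kerr geometry by Starobinsky~\cite{S}. The arguments in~\cite{B, RWPU}
suggest that the effect is much more general, but they too concern waves of a fixed
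frequency. The numerical study~\cite{VCL} indicates that for wave packets not even a
horizon is needed.

Rigorous results for the Cauchy problem cover fewer situations.
Finster, Kamran, Smoller and Yau~\cite{FKSY} constructed wave packets, supported
arbitrarily far from a Kerr black hole, whose energy gain approaches that of a given
superradiant mode. Dafermos, Rodnianski and Shlapentokh-Rothman~\cite{DRS} developed a
complete scattering theory and showed that the maximal amplification factor is finite and
larger than one. Both papers are restricted to the non-extreme Kerr geometry, and both rest on
separation of variables, mode stability and decay. Eskin~\cite{E} allows more general
metrics, but his data lie inside the ergoregion. Moschidis~\cite{Mo} proved Friedman's
instability~\cite{Fr} under a unique continuation hypothesis, for ergoregions which do
not touch a horizon; this excludes the rotating black holes.
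Here we prove that energy can be extracted from afar in a general stationary spacetime
with an ergoregion. The spacetime may have any number of horizons, degenerate or not,
and it may have stable trapping or growing modes.

We now describe the setting. Let $\M=\R\times\Sigma$, where $\Sigma$ is a connected
manifold of dimension $d\geq2$. Let $g$ be a smooth metric of signature $(+,-,\ldots,-)$
which is independent of the time $t\in\R$, and for which the slices
$\Sigma_t=\{t\}\times\Sigma$ are spacelike Cauchy hypersurfaces. For a black hole,
$\M$ is the exterior region. We set
\[ T=\partial_t\,,\qquad \lambda=g(T,T)\,, \]
and call $\{\lambda<0\}$ the {\em ergoregion}. Asymptotic flatness is assumed in the sense
of a smooth null infinity. Thus $\Sigma$ contains a closed subset
$[r_0,\infty)\times S^{d-1}$, the {\em end}, which is bounded by the sphere $r=r_0$ and on
which $\lambda>0$. Moreover, there is a smooth function $h$ on the end, with $h\to\infty$
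as $r\to\infty$, such that in the coordinates
\[ u=t-h\,,\qquad x=1/r\,,\qquad \vartheta\in S^{d-1} \]
the metric $\hg=x^2g$ extends to $x=0$ as a smooth Lorentzian metric with
\begin{equation}\label{AF}
\hg^{ux}=-1+O(x)\,,\qquad \hg^{xx}=-x^2+O(x^3)\,,\qquad \hg^{x\vartheta}=O(x^2)\,.
\end{equation}
The hypersurface $\scri=\{x=0\}$ is future null infinity. We impose no field equations,
and no uniform bounds away from the end.

A solution of $\Box_g\Phi=0$ with smooth, compactly supported data has the conserved energy
\begin{equation}\label{energy}
E(\Phi)=\int_{\Sigma_t}\Big(g^{tt}\,|\partial_t\Phi|^2
-g^{ij}\,\overline{\partial_i\Phi}\,\partial_j\Phi\Big)\sqrt{|g|}\;dy\,,
\end{equation}
where $y$ denotes coordinates on $\Sigma$. The integrand is a positive definite form in
$d\Phi$ wherever $\lambda>0$. For $R\geq r_0$ we write $E_R(\Phi;t)$ for the integral
over $\{r>R\}$. With $k=(d-1)/2$, the function $\phi=r^k\Phi$ extends smoothly to $\scri$,
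where it is Friedlander's radiation field~\cite{Fl}. The energy radiated up to the
retarded time $\tau$ is
\begin{equation}\label{Eout}
\Eout(\Phi;\tau)=2\int_{\scri\cap\{u\leq\tau\}}|\partial_u\phi|^2\,d\mu\,,\qquad
d\mu=\sqrt{|\hg|}\;du\,d\vartheta\,.
\end{equation}

Let $\mathcal{T}\subset\Sigma$ be the component of $\{\lambda>0\}$ which contains the end.
Our hypothesis on the ergoregion is that {\em one} of the following conditions holds.
\begin{description}
\item[(a)] At some point of $\partial\mathcal{T}$, the gradient of $\lambda$ is non-zero
and spacelike.
\item[(b)] A torus acts on $\Sigma$, preserving $g$, the end, $r$ and $h$. The end is
joined to the ergoregion by a path along which the span of $T$ and the generators of the
torus contains a timelike vector.
\end{description}
Condition~(a) says that the ergosurface is a regular timelike hypersurface near one of its
points. It involves no symmetry other than $T$. Condition~(b) allows an arbitrarily
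degenerate ergosurface. Our main result is the following.

\begin{Thm}\label{thm1}
Assume~(a) or~(b). Then for every $R\geq r_0$ there are initial data
$(\Phi,\partial_t\Phi)|_{t=0}\in C_0^\infty(\{r>R\})^2$ and $\tau\in\R$ such that
\[ \Eout(\Phi;\tau)\;>\;E(\Phi)\;>\;0\,. \]
For these data, $\liminf_{t\to\infty}E_{R'}(\Phi;t)>E(\Phi)$ for every $R'\geq r_0$.

Conversely, if the ergoregion is empty, then $\Eout(\Phi;\tau)\leq E(\Phi)$ for all
smooth, compactly supported data and all $\tau$.
\end{Thm}

The quantity $\lim_{t\to\infty}E_{R'}(\Phi;t)$ is the outgoing energy used in~\cite{FKSY}.
The theorem applies to the Kerr metric for all $0<a\leq M$ (see Section~\ref{secKerr}).
Since~(a) is an open condition, it also applies to small stationary perturbations of that
metric with spatially compact support, whether or not they are axisymmetric.
It applies equally to horizonless bodies with a regular ergosurface. For axisymmetric
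spacetimes in which the Killing fields span a timelike direction everywhere, it says that
energy can be extracted from afar {\em if and only if} there is an ergoregion.

The next theorem shows that the gain, measured at a fixed radius, can be kept bounded
below as the data are moved to infinity.

\begin{Thm}\label{thm2}
Assume that the metric obtained by the reflection $t\mapsto-t$ satisfies the hypotheses of
the first part of Theorem~\ref{thm1}, with the same $r$. Then for every $R'\geq r_0$ there
is $\delta>0$ with the following property. For every $R\geq r_0$ there are non-zero data in
$C_0^\infty(\{r>R\})^2$ and a time $t>0$ such that
\[ E_{R'}(\Phi;t)\;\geq\;(1+\delta)\,E(\Phi)\,. \]
\end{Thm}

The method also gives new information in the Kerr geometry itself. In Boyer-Lindquist
coordinates, with $\Delta=r^2-2Mr+a^2$, we define
\begin{equation}\label{elldef}
\ell(r)=\int_{2M}^r\frac{\sqrt{(\rho^2+a^2)^2-a^2\Delta(\rho)}}{\Delta(\rho)}\;d\rho
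\end{equation}
and take $u=t-\ell(r)$. On $\scri$ this is the usual retarded time, up to an additive constant.

\begin{Thm}\label{thm3}
Consider the Kerr geometry with $0<a\leq M$, and let $R>2M$. There are data in
$C_0^\infty(\{r>R\})^2$ with $\Eout(\Phi;\tau)>E(\Phi)$ if and only if $\tau>\ell(R)$.
\end{Thm}

The number $\ell(R)$ is the retarded time of the first light signal which starts in
$\{r\geq R\}$ at $t=0$, touches the ergosurface and returns. Hence a net gain is possible
as soon as causality permits it.

We point out what is not proved. Our arguments give no numerical value for the gain, and in
this respect~\cite{FKSY, DRS} remain more precise for the non-extreme Kerr metric. The gain in
Theorem~\ref{thm1} is permanent but may depend on $R$, whereas the gain in
Theorem~\ref{thm2} is independent of $R$ but is measured at a finite time. We do not know
whether both properties can be achieved at once in this generality.

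The idea is to work on a hyperboloidal slice. A solution has radiated more than its initial
energy precisely when the energy left on the slice is negative. We first produce such a state
with an external source. We then show that it can be approximated, in the energy norm and
up to $\scri$, by solutions with distant data. This step uses the classical duality between
approximate controllability and unique continuation (see~\cite{LL}). Only a finite interval of
retarded time enters, which is why no information on stability is needed.

\section{Energy Balance at Null Infinity}

We extend $x$ to a smooth function on $\Sigma$ with $x>1/r_0$ outside the end, and we put
$\hg=x^2g$ and $\Phi=x^k\phi$ on all of $\M$. A direct computation gives
\[ \Box_g\Phi=x^{k+2}L\phi\,,\qquad L=\Box_{\hg}+W\,,\qquad
W=k\,\frac{\Box_{\hg}x}{x}-k(k+1)\,\frac{\hg^{xx}}{x^2}\,. \]
By~(\ref{AF}) and stationarity, $W$ is smooth up to $\scri$.

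Next we introduce a hyperboloidal time. By~(\ref{AF}), for a large constant $\Lambda>0$ the
differential of $u-\Lambda x$ is timelike for small $x\geq0$. Choose a smooth convex function
$\chi$ which is constant on $(-\infty,z_0]$ and equals the identity on $[z_0+2,\infty)$,
with $z_0$ large. Let $H=\chi(h+\Lambda x)$ on the end, continue $H$ as a constant to the
rest of $\Sigma$, and set
\[ s=t-H\,. \]
Then $ds$ is a convex combination of $dt$ and $d(u-\Lambda x)$, and is therefore timelike.
We have $H\geq h$ on the end, and $s=u-\Lambda x$ near $\scri$. In case~(b), the
function $H$ is invariant under the torus.

We attach the cylinder $\{x\leq0\}$ to $\Sigma$ and extend $\hg$ and $W$ smoothly to it.
This is done so that they are independent of $s$, independent of $x$ for $x\leq-1$, and so
that $ds$ remains timelike. Call the resulting spacetime $\hat\M$. In $\{x\leq1/r_0\}$
causal curves have bounded coordinate speed with respect to $s$, and in
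$\{x\geq1/(2r_0)\}$ the difference $t-s$ is bounded. Hence the level sets of $s$ are Cauchy
hypersurfaces, and $L$ has retarded and advanced Green's operators $G_+$ and $G_-$
(see~\cite{BGP}).

By~(\ref{AF}), the $\hg$-gradient of $x$ equals $-T$ on $\scri$. Thus $\scri$ is a null
hypersurface, and no future directed causal curve passes from $x<0$ to $x>0$. In particular,
a solution with compactly supported data coincides for $t\geq1$ with $G_+F$ for some
$F\in C^\infty_0(\M)$. It is therefore smooth up to $\scri$, and in $\{t\geq0\}$ it vanishes
when $s$ is sufficiently negative.

The energy current is the vector density
\[ \mathcal{J}=\sqrt{|g|}\,\Big(2\re\big(T\Phi\;\nabla\overline\Phi\big)
-g(\nabla\overline\Phi,\nabla\Phi)\,T\Big)\,,\qquad
\partial_a\mathcal{J}^a=2\sqrt{|g|}\,\re\big(\Box_g\Phi\;\overline{T\Phi}\big)\,. \]
Its flux through $\Sigma_t$ is~(\ref{energy}). Let $\hat\nabla$ be the $\hg$-gradient.
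The vector field $V=(\hat\nabla x+T)/x$ is smooth up to $\scri$, and substituting
$\Phi=x^k\phi$ gives
\begin{align}
\frac{\mathcal{J}}{\sqrt{|\hg|}}\;=\;&2\re\big(T\phi\;\hat\nabla\overline\phi\big)
-\Big(\hg(\hat\nabla\overline\phi,\hat\nabla\phi)+k^2\,\frac{\hg^{xx}}{x^2}\,|\phi|^2\Big)T
\nonumber\\
&+2k\re\Big(\overline\phi\,\big((T\phi)\,V-(V\phi)\,T\big)\Big)\,. \label{current}
\end{align}
All coefficients are smooth up to $\scri$, and there
$\mathcal{J}^x=-2\sqrt{|\hg|}\,|\partial_u\phi|^2$.
We let $Q_\tau(\phi)$ be the flux of $\mathcal{J}$ through the slice
$S_\tau=\{s=\tau,\ x\geq0\}$.

\begin{Prp}\label{balance}
For every solution with smooth, compactly supported data,
\begin{equation}\label{bal}
E(\Phi)=\Eout(\Phi;\tau)+Q_\tau(\phi)\,.
\end{equation}
On Cauchy data supported in a fixed compact subset of $S_\tau$, which may meet $\scri$,
the form $Q_\tau$ is continuous in the norm of $H^1\times L^2$.
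\end{Prp}
\Proof Choose $t_0$ such that $S_\tau$ lies in the future of $\Sigma_{t_0}$. The support of
$\phi$ meets $\{t\geq t_0,\ s\leq\tau\}$ in a relatively compact subset of $\hat\M$, and the
divergence theorem gives~(\ref{bal}). The continuity is read off from~(\ref{current}).
\QED

We use the same symbols for the sesquilinear forms obtained by polarization.

\begin{Lemma}\label{limit}
Let $\phi$ and $\psi$ be smooth functions in a neighborhood $\{0\leq x<x_1\}$ of $\scri$
which vanish on $\{t\geq0,\ s\leq s_0\}$ for some $s_0$. Then
\[ \lim_{t\to\infty}\int_{\Sigma_t\cap\{s\leq\tau\}}\mathcal{J}^t(\psi,\phi)\,dy
=2\int_{\scri\cap\{u\leq\tau\}}\overline{\partial_u\psi}\;\partial_u\phi\;d\mu\,. \]
\end{Lemma}
\Proof Apply the divergence theorem to the part of $\{s_0\leq s\leq\tau,\ x\geq0\}$ in the
future of $\Sigma_t$. As $t\to\infty$, this region shrinks to a compact piece of $\scri$.
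Since $\mathcal{J}(\psi,\phi)$ is smooth, the volume integral and the flux through $S_\tau$
tend to zero.
\QED

The energy density is non-negative on the end. Hence for every $R'\geq r_0$,
\begin{equation}\label{liminf}
\liminf_{t\to\infty}E_{R'}(\Phi;t)\;\geq\;\Eout(\Phi;\tau)\,.
\end{equation}

\section{Unique Continuation from Null Infinity}

We need two known local theorems. Let $P$ be a second order operator with smooth coefficients,
whose principal symbol $p$ is that of a Lorentzian metric. Let $v$ be a smooth solution of $Pv=0$
near a point $q$. Let $\psi$ be a smooth real function such that $d\psi(q)$ is non-zero and
spacelike, and assume that $\supp v\subset\{\psi\geq\psi(q)\}$ near $q$. Then
$q\notin\supp v$ in each of the following two cases.
\begin{description}
\item[(H)] The Hamiltonian vector field $X_p$ satisfies $X_p^2\psi<0$ at all non-zero covectors
over $q$ with $p=X_p\psi=0$ (H\"ormander~\cite[Theorem~28.3.4]{H1}).
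\item[(T)] The coefficients of $P$ are independent of $t$, and $\partial_t$ is timelike at $q$
(Tataru~\cite{T}; see also~\cite{H2, RZ}).
\end{description}
We also use the following remark. Suppose that $P$ is independent of $t$ and that $v\in L^2_{\rm loc}$
is a solution. After convolution in $t$, all $t$-derivatives of $v$ are in $L^2_{\rm loc}$.
Where $\partial_t$ is timelike, the spatial part of $P$ is elliptic, so the convolved solution is
smooth there. The convolution changes the $t$-intervals on which $v$ is defined or vanishes by an
arbitrarily small amount.

For $R\geq r_0$ and $\tau\in\R$, let $\mathcal{D}$ be the interior of the domain of dependence of
$\Sigma_0\cap\{r>R\}$ in $\M$, intersected with $\{s<\tau\}$. We define
\[ \mathcal{N}(R,\tau)=\big\{v\in L^2_{\rm loc}(\hat\M\cap\{s<\tau\})\;:\;
Lv=0\,,\ \ v=0\text{ on }\{x<0\}\cup\mathcal{D}\big\}\,. \]
The first lemma is a support theorem. Extending a solution by zero across null infinity in order
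to apply unique continuation is an idea from the theory of radiation fields, see~\cite{SB, BW}.
The argument at the corner is that of Ionescu and Klainerman~\cite{IK} and Lerner~\cite{Le}.

\begin{Lemma}\label{support}
There are $x_1>0$ and a smooth function $\sigma\geq0$ on $[0,x_1)$ with $\sigma(0)=0$,
both independent of $\tau$, such that every $v\in\mathcal{N}(R,\tau)$ vanishes on
\[ \{0<x<x_1\,,\ \ t>0\,,\ \ s<\tau-\sigma(x)\}\,. \]
\end{Lemma}
\Proof Choose $s_0$ so negative that $\Sigma_0\cap\{s<s_0\}\subset\{r>R\}$. As $s$ is a time
function, $\{t>0,\ s<s_0\}$ lies in the domain of dependence of $\Sigma_0\cap\{r>R\}$. So $v$
vanishes there, and we may assume $\tau>s_0$. Take $x_1<1/r_0$ so small that for $0<x\leq x_1$,
\[ H>1-s_0\,,\qquad \hg^{sx}\leq-\tfrac12\,,\qquad \hg^{xx}\leq0\,. \]
In the region $\{x<x_1\}$, the function $v$ then vanishes for $s_0-1<s<s_0$. We redefine it to be zero
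for all $s<s_0$; it remains a solution in this region.

After a convolution in $s$, we may assume that $v$ is smooth for $0<x<x_1$. Let $\zeta(x)$ be a
cutoff which equals one for $x\leq x_1/3$ and zero for $x\geq2x_1/3$. Then $L(\zeta v)$ is smooth,
and $\zeta v$ vanishes in the past. Thus $\zeta v$ is a retarded solution with a smooth source, and
$v$ is smooth across $x=0$ as well.

Choose $K>\max_{0\leq x\leq x_1}\hg^{ss}$, and set
\[ \sigma(x)=\frac{Kx_1\,x}{x_1-x}\,,\qquad \psi=s+\sigma(x)\,. \]
For $0\leq x<x_1$, the covector $ds+c\,dx$ is spacelike whenever $c\geq K$. In particular, $d\psi$ is
spacelike. Suppose that $\supp v$ contains a point with $\psi<\tau$. For $c<\tau$ the set
$\supp v\cap\{\psi\leq c\}$ is compact, because $s\geq s_0$ and $x\geq0$ on it and
$\sigma(x)\to\infty$ as $x\to x_1$. Hence $\psi$ attains its minimum on $\supp v$ at some point~$q$.
If $x(q)>0$, this contradicts~(T).

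If $x(q)=0$, we put $z=\psi-\psi(q)$ and
\[ \psi_1=z+x-C\,(z-x)^2\,. \]
On $\supp v$ we have $z\geq0$ and $x\geq0$, so that $\psi_1\geq0$ on $\supp v$ near $q$. The covector
$d\psi_1(q)=ds+(K+1)\,dx$ is spacelike. A null vector at $q$ cannot annihilate both $z+x$ and
$z-x$, because it would then be tangent to a level set of $s$. Consequently, on the compact set
of normalized covectors over $q$ with $p=X_p\psi_1=0$, we have
\[ X_p^2\psi_1=X_p^2(z+x)-2C\,\big(X_p(z-x)\big)^2<0 \]
if $C$ is large. This contradicts~(H).
\QED

We next propagate the vanishing inwards. In case~(a) we take the torus to be trivial. Let
$Z_j$ be its generators. Let $\mathcal{V}\subset\Sigma$ be the component, containing the end, of the
open set on which $T$ and the $Z_j$ span a timelike direction. Thus $\mathcal{V}=\mathcal{T}$ in
case~(a), and $\mathcal{V}$ meets the ergoregion in case~(b). In terms of lapse, shift and spatial metric,
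\[ g^{-1}=N^{-2}(\partial_t-\beta)^2-\mathfrak{q}^{-1}\,. \]
A vector $T+\alpha$ with $\alpha$ tangent to $\Sigma$ is timelike exactly when
$|\beta+\alpha|_{\mathfrak q}<N$. This condition is convex in $\alpha$. By a partition of unity, it is
satisfied on $\mathcal{V}$ by a smooth field $\alpha=\sum_j\alpha_j(y)Z_j$. We fix a smooth Riemannian
metric $\gamma$ on $\mathcal{V}$ with
\begin{equation}\label{gamma}
\gamma\;\geq\;\big(N-|\beta+\alpha|_{\mathfrak q}\big)^{-2}\,\mathfrak{q}
\end{equation}
and denote its distance function by $\dist$. The next lemma is a version of the usual global form
of Tataru's theorem.

\begin{Lemma}\label{tube}
Let $v\in L^2_{\rm loc}$ solve $\Box_gv=0$ in $(\R\times\mathcal{V})\cap\{s<\tau\}$. Let
$y_0\in\mathcal{V}$ and $t_+\leq\tau+H(y_0)$, and assume that $v$ vanishes near the product of
$(t_-,t_+)$ with the orbit of $y_0$. Then $v$ vanishes on the open set
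\[ \{(t,y)\in\R\times\mathcal{V}\;:\;t_-+\dist(y,y_0)<t<t_+-\dist(y,y_0)\}\,. \]
\end{Lemma}
\Proof By Fourier decomposition on the torus we may assume that $Z_jv=im_jv$. Let $g'$ be the
metric obtained from $g$ on replacing $\beta$ by $\beta+\alpha$. On functions of this Fourier type,
$\alpha$ acts as multiplication by $i\sum_j\alpha_jm_j$. Hence $v$ solves an equation with
$t$-independent coefficients whose principal symbol is that of $g'$. The field $T$ is timelike for
$g'$, so we may assume that $v$ is smooth. By~(\ref{gamma}), a covector $\theta\,dt+\xi$ is
$g'$-spacelike whenever $|\xi|_\gamma>|\theta|$. Since $\alpha H=0$, the covector $ds=dt-dH$ is
$g'$-timelike. It follows that $|dH|_\gamma\leq1$, so the set in the statement lies in $\{s<\tau\}$.

By subdividing a path from $y_0$ to $y$, it suffices to treat points $y$ in a small geodesic ball
around $y_0$. Let $(t_1,y)$ lie in the set in question. For $\kappa<1$ and $\varepsilon>0$ put
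\[ \psi(t,y')=\dist(y',y_0)+\kappa\sqrt{(t-t_1)^2+\varepsilon^2}\,. \]
If $\kappa$ is close to one and $\varepsilon$ is small, then $\{\psi\leq\psi(t_1,y)\}$ is a compact
subset of that set, and it projects into the ball. Suppose that $(t_1,y)\in\supp v$. Then $\psi$
attains its minimum on $\supp v$ at a point of this compact set. The point is not on the axis
$y'=y_0$, near which $v$ vanishes. Off the axis, $\psi$ is smooth and $d\psi$ is $g'$-spacelike.
This contradicts~(T).
\QED

\begin{Prp}\label{UC}
Let $R\geq r_0$, and let $\mathcal{K}\subset\mathcal{V}$ be compact. There is a constant $D$,
independent of $\tau$, such that every $v\in\mathcal{N}(R,\tau)$ vanishes near
$(D,\tau-D)\times\mathcal{K}$.
\end{Prp}
\Proof Fix $y_0$ with $0<x(y_0)<x_1$. By Lemma~\ref{support}, the solution $x^kv$ satisfies the
hypothesis of Lemma~\ref{tube} with $t_-=0$ and $t_+=\tau+H(y_0)-\sigma(x(y_0))$. The distance from
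$y_0$ is bounded on $\mathcal{K}$.
\QED

\section{Sources of Negative Energy}

For $f\in C_0^\infty(\M)$, let $E[f]$ be the energy of the retarded solution of $\Box_g\Phi=f$ at a
time after the source has been switched off. It does not change when $f$ is translated in time.
Inside the ergoregion it is easy to make this number negative.

\begin{Lemma}\label{inside}
Every neighborhood of a point $(t_1,y_1)$ with $\lambda(y_1)<0$ contains the support of a source
$f$ with $E[f]<0$.
\end{Lemma}
\Proof As $T$ is spacelike, there is a spatial covector $\xi$ with $g^{ij}\xi_i\xi_j>0$ at $y_1$.
Let $\zeta$ be a bump function with small support near $y_1$. For large $\mu$, the solution $\Phi$
with data $(\zeta e^{i\mu\xi\cdot y},0)$ at time $t_1$ has negative energy by~(\ref{energy}). Take
$f=\Box_g(\chi(t)\Phi)$, where $\chi$ increases from zero to one in a short interval around $t_1$.
\QED

In case~(a) this is not enough, because Proposition~\ref{UC} does not reach into the ergoregion.
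We need a source which lies entirely in the region where $T$ is timelike and nevertheless does
negative work. It will couple to waves of negative energy through their evanescent tails,
which near the ergosurface are described by the Airy function.

\begin{Prp}\label{outside}
Assume~(a). Then there is $f\in C_0^\infty(\R\times\mathcal{T})$ with $E[f]<0$.
\end{Prp}
\Proof Let $y_*$ be the point in~(a). There $T$ is null. Hence the form $g^{ij}$ on spatial
covectors is negative semi-definite, and its kernel is spanned by $T^\flat=g(T,\cdot)$. The
covector $d\lambda$ is not in this kernel. We can thus choose coordinates $(y_0,\ldots,y_{d-1})$
centered at $y_*$ such that at this point
\[ dy_0=-\tfrac12\,T^\flat\,,\qquad dy_1\text{ is a positive multiple of }d\lambda\,,\qquad
g^{ln}=-\delta^{ln}\quad(1\leq l,n\leq d-1)\,. \]
Write $G^{ab}=\sqrt{|g|/|g(y_*)|}\;g^{ab}$ and $P=\partial_aG^{ab}\partial_b$, which is a positive
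multiple of $\Box_g$. Then
\begin{equation}\label{Gexp}
\begin{gathered}
G^{t0}=-\tfrac12+O(|y|)\,,\qquad G^{0l}=O(|y|)\,,\qquad G^{ln}=-\delta^{ln}+O(|y|)\,,\\
G^{00}=-c\,y_1+O(|y|^2)\quad\text{with }c>0\,.
\end{gathered}
\end{equation}
The last relation follows from Cramer's rule $\det(g^{ij})=\lambda\det(g^{-1})$. Indeed,
$\det(g^{-1})$ has the sign $(-1)^d$, while $\det(g^{ij})=(-1)^{d-1}g^{00}+O(|y|^2)$.
If $\Phi$ is the retarded solution of $P\Phi=f$, its final energy is a positive constant times
\begin{equation}\label{work}
\mathcal{E}=2\re\iint f\;\overline{\partial_t\Phi}\;dy\,dt\,.
\end{equation}
It therefore suffices to make $\mathcal{E}$ negative.

We introduce a large parameter $\mu$, the variables $\eta=\mu t$ and $Y=\mu^2y$, and the self-adjoint operator
\[ \mathcal{A}=-\sum_{l=1}^{d-1}\partial_{Y_l}^2+c\,Y_1\qquad\text{on }L^2(\R^d)\,, \]
in which $Y_0$ is a parameter. By Lemma~\ref{airy} below, there are $\eta_1>0$ and
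$F\in C_0^\infty((0,\eta_1)\times\{Y_1>0\})$ such that the retarded solution of
\begin{equation}\label{model}
(-i\partial_\eta+\mathcal{A})\,w=F
\end{equation}
satisfies $e_*:=\langle w(\eta_1),\mathcal{A}w(\eta_1)\rangle<0$. After Fourier transformation
in $Y$, equation~(\ref{model}) is a transport equation. This shows that $w$ and its derivatives are
Schwartz functions of $Y$, uniformly for $0\leq\eta\leq\eta_1$. We define
\begin{align*}
f&=-i\mu\,\partial_{y_0}\Big(e^{i\mu^3y_0}F(\mu t,\mu^2y)\Big)
=\mu^4e^{i\mu^3y_0}\big(F-i\mu^{-1}\partial_{Y_0}F\big)\,,\\
\Phi_1&=\zeta(y)\,e^{i\mu^3y_0}\,w(\mu t,\mu^2y)\,,
\end{align*}
where $\zeta$ is a fixed cutoff in the chart which equals one near $y=0$.
On $\supp f$ we have $|y|\leq C\mu^{-2}$ and $y_1\geq C^{-1}\mu^{-2}$. Thus $\lambda>0$ there for
large $\mu$. Near $y_*$ the set $\{\lambda>0\}$ is connected and meets $\mathcal{T}$, so
$\supp f\subset\R\times\mathcal{T}$.

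We now apply $P$ to $\Phi_1$ and use~(\ref{Gexp}). The terms $2G^{t0}\partial_t\partial_0$,
$G^{00}\partial_0^2$ and $G^{ln}\partial_l\partial_n$ produce $\mu^4$ times $-i\partial_\eta w$,
$cY_1w$ and $-\sum_l\partial^2_{Y_l}w$, respectively. Every remaining term is bounded by $C\mu^3$
times a rapidly decreasing function of $Y$. Since $dy=\mu^{-2d}dY$, it follows that
\[ \|(P\Phi_1-f)(t)\|_{L^2(dy)}\leq C\mu^{3-d}\qquad\text{for }0\leq t\leq\eta_1/\mu\,. \]
On this time interval, $\Phi$ and $\Phi_1$ are supported in a fixed compact set. The standard energy
estimate for $\Phi_2=\Phi-\Phi_1$ yields
\[ \|\Phi_2(t)\|_{H^1}\leq C\mu^{2-d}\,. \]
To estimate the contribution of $\Phi_2$ to~(\ref{work}), we integrate by parts once in $t$ and once in $y_0$,
\[ \Big|\iint f\;\overline{\partial_t\Phi_2}\Big|
\leq\mu^2\int_0^{\eta_1/\mu}\big\|(\partial_\eta F)(\mu t,\mu^2\,\cdot)\big\|_{L^2}\,
\|\partial_{y_0}\Phi_2\|_{L^2}\;dt\;\leq\;C\mu^{3-2d}\,. \]
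The contribution of $\Phi_1$ is
\[ \mu^{4-2d}\Big(2\re\iint F\;\overline{\partial_\eta w}\;dY\,d\eta+O(\mu^{-1})\Big)\,. \]
By~(\ref{model}), $2\re\int F\,\overline{\partial_\eta w}\,dY=\partial_\eta\langle w,\mathcal{A}w\rangle$.
We conclude that $\mathcal{E}=\mu^{4-2d}\big(e_*+O(\mu^{-1})\big)$, which is negative for large $\mu$.
\QED

\begin{Lemma}\label{airy}
There are $\eta_1>0$ and $F\in C_0^\infty((0,\eta_1)\times\{Y_1>0\})$ such that the retarded solution
of~(\ref{model}) satisfies $\langle w(\eta_1),\mathcal{A}w(\eta_1)\rangle<0$.
\end{Lemma}
\Proof Take $F=b(\eta)\,w_0(Y)$, where $w_0\in C_0^\infty(\{Y_1>0\})$ is non-negative and not identically
zero. Let $\mathfrak{m}$ be the spectral measure of $\mathcal{A}$ for the vector $w_0$. Duhamel's formula gives
\begin{equation}\label{spec}
\langle w(\eta_1),\mathcal{A}w(\eta_1)\rangle=\int\nu\,|\hat b(\nu)|^2\,d\mathfrak{m}(\nu)\,,\qquad
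\hat b(\nu)=\int e^{i\nu\eta}\,b(\eta)\,d\eta\,.
\end{equation}
For each $Y_0$, the operator $\mathcal{A}$ is diagonalized by the functions
\[ \mathrm{Ai}\big(c^{1/3}(Y_1-\nu'/c)\big)\;e^{i\xi\cdot(Y_2,\ldots,Y_{d-1})}\,, \]
with eigenvalue $\nu'+|\xi|^2$. For $\nu'<0$ and $\xi=0$ they are positive on $\{Y_1>0\}$. By continuity,
the transform of $w_0$ is non-zero on an open set on which $\nu'+|\xi|^2<0$. Hence
$\mathfrak{m}((-\infty,0))>0$, and the integral in~(\ref{spec}) is negative for a suitable Schwartz
function $b$ with $\hat b\in C_0^\infty((-\infty,0))$. Since $\int|\nu|\,d\mathfrak{m}<\infty$, it stays
negative when $b$ is replaced by a compactly supported smooth function close to it in $L^1$.
Finally, a translation moves $\supp b$ into $\{\eta>0\}$ without changing $|\hat b|$.
\QED

\section{Extraction of Energy by Distant Data}

We now replace the source by initial data.

\begin{Prp}\label{runge}
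Let $f\in C_0^\infty(\M\cap\{s<\tau\})$ satisfy $E[f]<0$, and assume that every
$v\in\mathcal{N}(R,\tau)$ vanishes near $\supp f$. Then there are data in $C_0^\infty(\{r>R\})^2$ with
$\Eout(\Phi;\tau)>E(\Phi)>0$.
\end{Prp}
\Proof Let $F\in C_0^\infty(\M\cap\{s<\tau\})$. On $\M$, the function $(G_+-G_-)F$ solves the
homogeneous equation, has compactly supported data, and agrees with $G_+F$ near $S_\tau$. If
$\supp F\subset\mathcal{D}$, its data at $t=0$ are supported in $\{r>R\}$. Taking instead
$F=F_0:=x^{-k-2}f$, we obtain from~(\ref{bal}) that
\begin{equation}\label{neg}
Q_\tau(G_+F_0)\;\leq\;E[f]\;<\;0\,.
\end{equation}

The solutions with data in $\{r>R\}$ meet $S_\tau$ in a common compact set. Indeed, the closure of
$S_\tau\cap\{r>R\}$ is compact. On the rest of $S_\tau$ the time $t$ is bounded, and a causal curve which
joins it to $\Sigma_0\cap\{r>R\}$ passes through a fixed compact part of $\{r=R\}$. So we can choose a
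smooth compact domain $\mathcal{C}\subset S_\tau$ which contains this set and $S_\tau\cap\supp G_+F_0$.
For $F\in C_0^\infty(\hat\M\cap\{s<\tau\})$, let
\[ \Gamma F=(G_+F,\partial_sG_+F)|_{\mathcal{C}}\;\in\;H^1(\mathcal{C})\times L^2(\mathcal{C})\,. \]
We claim that $\Gamma F_0$ lies in the closure of $\Gamma(C_0^\infty(\mathcal{D}))$.

Let $\Xi$ be a bounded linear functional which vanishes on $\Gamma(C_0^\infty(\mathcal{D}))$. By the
energy estimate, $\|\Gamma F\|\leq C\|F\|_{L^2}$ for $F$ supported in any fixed compact set. Hence there
is $v\in L^2_{\rm loc}(\{s<\tau\})$ such that
\[ \Xi(\Gamma F)=\int v\,F\;d\mathrm{vol}_{\hg}\,. \]
For a test function $\zeta$ supported in $\{s<\tau\}$ we have $G_+L\zeta=\zeta$, so that $\Gamma L\zeta=0$.
As $L$ is formally self-adjoint, this means that $Lv=0$. Sources in $\{x<0\}$ do not influence $S_\tau$, and
thus $v=0$ for $x<0$. Moreover, $v=0$ on $\mathcal{D}$ by the choice of $\Xi$. Therefore
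$v\in\mathcal{N}(R,\tau)$, and our hypothesis gives $\Xi(\Gamma F_0)=0$. The claim follows from the
Hahn-Banach theorem.

By~(\ref{neg}) and the continuity of $Q_\tau$, there is $F\in C_0^\infty(\mathcal{D})$ with
$Q_\tau(G_+F)<0$. The solution $\Phi=x^k(G_+-G_-)F$ has non-zero data in $C_0^\infty(\{r>R\})^2$, so
$E(\Phi)>0$. Now~(\ref{bal}) gives $\Eout(\Phi;\tau)>E(\Phi)$.
\QED

Since all the quadratic forms involved are real, either the real or the imaginary part of $\Phi$ has the same
property. The data may thus be taken to be real.

\medskip\noindent
{\em Proof of Theorem~\ref{thm1}. }
There is a source $f\in C_0^\infty(\R\times\mathcal{V})$ with $E[f]<0$. This is Proposition~\ref{outside}
in case~(a) and Lemma~\ref{inside} in case~(b). Let $\mathcal{K}$ be the projection of $\supp f$ to
$\mathcal{V}$, and let $D$ be the constant of Proposition~\ref{UC}. Translate $f$ in time so that it is
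supported in $\{t>D\}$. Then choose $\tau$ so large that $t<\tau-D$ and $s<\tau$ on $\supp f$.
Proposition~\ref{runge} provides the data, and the statement on $E_{R'}$ follows from~(\ref{liminf}).

If the ergoregion is empty, then $T$ is causal and future directed everywhere. The dominant energy
condition for the scalar field gives $Q_\tau\geq0$, and the converse follows from~(\ref{bal}).
\QED

\noindent
{\em Proof of Theorem~\ref{thm2}. }
We work in the reflected spacetime. There we must find, for each $R$, a time $t_1>0$ and a solution $\Psi$
whose data at time $t_1$ lie in $C_0^\infty(\{r>R\})^2$, such that
$E_{R'}(\Psi;0)\geq(1+\delta)E(\Psi)>0$.

By Theorem~\ref{thm1}, there are $\delta>0$, $\tau$ and a solution $\Phi$ with data in $\{r>R'\}$ at $t=0$
such that $\Eout(\Phi;\tau)\geq(1+3\delta)E(\Phi)>0$. The derivatives $\partial_u\zeta$ of functions
$\zeta\in C_0^\infty((-\infty,\tau)\times S^{d-1})$ are dense in $L^2(\scri\cap\{u<\tau\})$. Hence there is
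a non-zero $\zeta$ of this kind with
\[ \Big|2\int\overline{\partial_u\zeta}\;\partial_u\phi\;d\mu\Big|^2
\;\geq\;(1+2\delta)\,E(\Phi)\cdot2\int|\partial_u\zeta|^2\,d\mu\,. \]
Let $\Psi$ be the solution which has the same Cauchy data at time $t_1$ as the function
$x^k\zeta(s,\vartheta)$ on the end. For large $t_1$, these data are compactly supported in $\{r>R\}$.
By Lemma~\ref{limit}, as $t_1\to\infty$,
\[ E(\Psi)\to2\int|\partial_u\zeta|^2\,d\mu\,,\qquad
E(\Psi,\Phi)\to2\int\overline{\partial_u\zeta}\;\partial_u\phi\;d\mu\,. \]
The form $E(\Psi,\Phi)$ is conserved, and we evaluate it at $t=0$. There $\Phi$ is supported in
$\{r>R'\}$, where the energy density is positive. The Schwarz inequality gives
\[ |E(\Psi,\Phi)|^2\leq E_{R'}(\Psi;0)\,E(\Phi)\,. \]
Thus $E_{R'}(\Psi;0)\geq(1+\delta)E(\Psi)$ for all large $t_1$, and $\delta$ does not depend on~$R$.
\QED

\section{The Extraction Time of a Rotating Black Hole}\label{secKerr}

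Let $0<a\leq M$, and let $\Sigma=\{r>M+\sqrt{M^2-a^2}\}$ be the exterior region of the Kerr metric. With
$U=r^2+a^2\cos^2\theta$, the inverse metric is given by
\[ U g^{-1}=\Big(\frac{(r^2+a^2)^2}{\Delta}-a^2\sin^2\theta\Big)\partial_t^2
+\frac{4Mar}{\Delta}\,\partial_t\partial_\varphi
+\Big(\frac{a^2}{\Delta}-\frac{1}{\sin^2\theta}\Big)\partial_\varphi^2
-\Delta\,\partial_r^2-\partial_\theta^2\,, \]
and $\lambda=1-2Mr/U$. From~(\ref{elldef}) we find
\begin{equation}\label{causal}
U\,g^{-1}(dt\pm d\ell,\;dt\pm d\ell)=a^2\cos^2\theta\;\geq\;0\,.
\end{equation}
Thus $t\pm\ell(r)$ is non-decreasing along future directed causal curves. Since $\ell$ tends to $-\infty$ at
the horizon and to $+\infty$ at infinity, the slices $\Sigma_t$ are Cauchy hypersurfaces. We take $r_0>2M$ and
$h=\ell$. Then
\[ Ug^{ux}=-x^2\sqrt{(r^2+a^2)^2-a^2\Delta}\,,\qquad Ug^{xx}=-x^4\Delta\,,\qquad g^{x\theta}=g^{x\varphi}=0\,, \]
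and the remaining components of $Ug^{-1}$ are smooth in $x$. This verifies~(\ref{AF}). The same computation
applies after the reflection $t\mapsto-t$. Condition~(a) holds on the equator at $r=2M$, where
$\Delta=a^2>0$. Condition~(b) holds as well, because the shift $\beta$ is a multiple of $\partial_\varphi$.

\medskip\noindent
{\em Proof of Theorem~\ref{thm3}. }
We take $r_0=R$. First let $\tau\leq\ell(R)$. By~(\ref{causal}), a solution with data in
$C_0^\infty(\{r>R\})^2$ satisfies $t+\ell(r)>\ell(R)$ on its support for $t\geq0$. On the part of the support where
$t\geq0$ and $u\leq\tau$, it follows that
\[ 2\,\ell(r)=(t+\ell(r))-u>\ell(R)-\tau\geq0\,. \]
Hence $r>2M$, and $T$ is timelike there. We apply the divergence theorem in $\{t\geq0,\ u\leq\tau\}$. Since $du$ is
causal, the flux through $\{u=\tau\}$ is non-negative. Therefore $\Eout(\Phi;\tau)\leq E(\Phi)$.

Now let $\tau>\ell(R)$ and $v\in\mathcal{N}(R,\tau)$. By~(\ref{causal}), the set $\{|t|<\ell(r)-\ell(R)\}$ lies in the
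domain of dependence of $\Sigma_0\cap\{r>R\}$. On this set $s\leq u<-\ell(R)<\tau$, so it is contained in
$\mathcal{D}$. Combining this with Lemma~\ref{support}, we see that for large $\rho$ the function $v$ vanishes near
$\{r=\rho,\ t_-<t<t_+\}$, where
\[ t_-=\ell(R)-\ell(\rho)\,,\qquad
t_+=\tau+\ell(\rho)+\Lambda/\rho-\sigma(1/\rho)\,. \]
In~(\ref{gamma}) we may choose $\alpha=-\beta$ and $\gamma=N^{-2}\mathfrak{q}=g^{tt}\mathfrak{q}$. On the equator,
\[ \gamma_{rr}=\frac{(r^2+a^2)^2-a^2\Delta}{\Delta^2}=\ell'(r)^2\,, \]
so the radial segment from $\rho$ to $r$ has length $\ell(\rho)-\ell(r)$. By Lemma~\ref{tube}, $v$ vanishes on an
open set, independent of $v$, which contains the equatorial points of radius $r<\rho$ on this segment at the times
\[ \ell(R)-\ell(r)\;<\;t\;<\;\tau+\ell(r)+\Lambda/\rho-\sigma(1/\rho)\,. \]
Since $\tau>\ell(R)$, $\ell(2M)=0$ and $\sigma(0)=0$, this interval is non-empty if $\rho$ is large and $r$ is
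slightly smaller than $2M$. The corresponding points lie in the ergoregion. Lemma~\ref{inside} gives a source $f$
with $E[f]<0$ which is supported in the open set just found, and Proposition~\ref{runge} completes the proof.
\QED

\end{document}
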